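\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NT}{\mathcal{NT}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[KMS states at all inverse temperatures]{KMS states at all inverse temperatures on $C^*$-algebras associated to commuting local homeomorphisms}
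\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A family of $k$ commuting local homeomorphisms of a compact space has a Nica--Toeplitz algebra and a Cuntz--Pimsner algebra, and each vector in $(0,\infty)^k$ gives a dynamics on them. Afsar, an Huef and Raeburn parametrised the KMS states at large inverse temperatures when the maps $*$-commute. For arbitrary commuting maps, we find the exact set of inverse temperatures at which their parametrisation is valid, and we decide at every inverse temperature which other types of KMS state exist. The phase diagram is governed by a compact subset of $\R^k$, which we compute by counting preimages along single orbits. We settle their question about the preferred dynamics. For minimal $*$-commuting families the compact set is a box, whereas for general minimal families it can be any continuum in $(0,\infty)^k$.
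\end{abstract}

\keywords{KMS state; product system; commuting local homeomorphisms; transfer operator; conformal measure.}
\subjclass[2020]{46L30, 46L55}

\maketitle

\section{Introduction}

Let $\alpha$ be a one-parameter group of automorphisms of a $C^*$-algebra. In statistical mechanics, equilibrium at inverse temperature $\beta$ is modelled by the KMS$_\beta$ states of $\alpha$. One wants to know the phase diagram: the values of $\beta$ at which such states exist, and the values at which their nature changes. In general any closed set can be the set of possible inverse temperatures \cite{BEH}. For algebras built from dynamical systems, one hopes to read the answer from the underlying system.

Commuting surjective local homeomorphisms $h_1,\dots,h_k$ of a compact space $Z$ determine a product system $X$ over $\N^k$, with Nica--Toeplitz algebra $\NT(X)$ and Cuntz--Pimsner algebra $\OO(X)$. Each $r\in(0,\infty)^k$ gives a dynamics on both. Afsar, an Huef and Raeburn \cite[Theorem~6.1]{AaHR} parametrised the KMS$_\beta$ states of $\NT(X)$ by measures on $Z$ under three hypotheses: the maps $*$-commute, the $r_i$ are rationally independent, and each $\beta r_i$ exceeds the maximal growth rate $\beta_c(h_i)$ of the number of preimages under $h_i$. For the preferred dynamics $r_i=\beta_c(h_i)$, they expected that $\OO(X)$ has a KMS$_1$ state, and left this open.

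The first two hypotheses have since been removed. Kakariadis \cite{Kak} and Afsar, Larsen and Neshveyev \cite{ALN} reduced the study of gauge-invariant KMS states, at any $\beta$, to a system of inequalities for traces, whose solutions split into $2^k$ types. Christensen \cite{Ch}, building on \cite{Ne}, showed how to recover the states which are not gauge-invariant. These results locate two critical inverse temperatures. Below the first there are no KMS states, and above the second all KMS states are of the kind found in \cite{AaHR}. They do not say which types occur at a given $\beta$ in between, or whether $\OO(X)$ has a KMS$_\beta$ state there. For finite $k$-graphs this is answered in \cite{Ch2}. For one local homeomorphism, the inverse temperatures of $\OO(X)$ lie between the minimal and maximal growth rates of preimages, and both ends are attained \cite{PWY} (see also \cite[\S6]{Th}). For invertible systems, exact existence criteria are due to Christensen and Thomsen \cite{CT} and Christensen and Vaes \cite{CV}.

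Here we determine what happens in between. For $z\in Z$, let $K(z)$ be the set of $\lambda\in\R^k$ such that
\[
\ln\frac{|h^{-n}(h^m(z))|}{|h^{-m}(h^m(z))|}\leq\lambda\cdot(n-m)+o(|m|+|n|)\quad\text{for }m,n\in\N^k.
\]
We show that $\Sigma=\bigcup_zK(z)$ is nonempty and compact, and that $\OO(X)$ has a KMS$_\beta$ state if and only if $\beta r\in\Sigma$. The parametrisation of \cite{AaHR} is valid if and only if $\beta$ lies outside
\[
\Crit(r)=\big\{\textstyle\max_i\kappa_i/r_i:\kappa\in\Sigma\big\}.
\]
We give a necessary and sufficient condition for each of the $2^k$ types to occur, and obtain the extreme measures of each type as limits of weighted counting measures on sets of preimages.

The expectation about the preferred dynamics is correct exactly when $\beta_c(h_1\circ\dots\circ h_k)=\sum_i\beta_c(h_i)$. This holds when the maps $*$-commute and some orbit is dense, and it can fail without either assumption. When every orbit is dense, as happens when $\OO(X)$ is simple, we prove that $\Crit(r)$ is an interval. If in addition the maps $*$-commute, then $\Sigma$ is a box. So for a single minimal map, every number between the two growth rates is an inverse temperature of $\OO(X)$. Without $*$-commutation there is no such rigidity: for $k\geq2$, every compact subset of $(0,\infty)$ is the set of inverse temperatures of a simple $\OO(X)$.

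Our criterion is modelled on \cite[Lemma~3.1]{CV}, which treats cocycles for actions of groups of subexponential growth. For non-invertible maps there is no cocycle to use, and the ratio displayed above takes its place. Constructing eigenmeasures as limits of normalised sums over preimages is an idea of Patterson and Sullivan.

\subsection*{Outline}
After fixing notation, we recall in \S\ref{sec3} the reduction from states to measures. The results of that section are essentially known. In \S\ref{sec4} we prove that $\Sigma$ is the set of joint eigenvalues of the dual transfer operators. Our main results, Theorems~\ref{main} and~\ref{types}, are in \S\ref{sec5}. In \S\ref{sec6} we specialise to $*$-commuting maps and discuss the preferred dynamics. In \S\ref{sec7} we study minimal families, and in \S\ref{sec8} we construct minimal families with prescribed $\Sigma$.

\section{Notation and conventions}

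\subsection{Local homeomorphisms}
Throughout, $h_1,\dots,h_k$ are commuting surjective local homeomorphisms of a nonempty compact Hausdorff space $Z$. For $n\in\N^k$ we write $h^n=h_1^{n_1}\circ\dots\circ h_k^{n_k}$, $|n|=\sum_in_i$ and $N_n(z)=|h^{-n}(z)|$. Each $N_n$ is locally constant and at least $1$. We put $I=\{1,\dots,k\}$ and $\one=(1,\dots,1)$. For $F\subseteq I$, we write $F^c=I\setminus F$, $e_F=\sum_{i\in F}e_i$, and $\N^F$ for the set of $n\in\N^k$ which vanish off $F$.

The \emph{orbit} of $z$ is $[z]=\bigcup_{m,n}h^{-n}(h^m(z))$. The family is \emph{transitive} if some orbit is dense, \emph{minimal} if every orbit is dense, and \emph{free} if $h^m(z)=h^n(z)$ only for $m=n$.

For one surjective local homeomorphism $g$ and $s,t\in\N$ we have
\begin{equation}\label{submult}
|g^{-s}(z)|\min_w|g^{-t}(w)|\leq|g^{-(s+t)}(z)|\leq|g^{-s}(z)|\max_w|g^{-t}(w)|.
\end{equation}
So Fekete's lemma shows that the following limits exist:
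\[
\beta_\ell(g)=\lim_{t\to\infty}t^{-1}\ln\min_z|g^{-t}(z)|,\qquad
\beta_c(g)=\lim_{t\to\infty}t^{-1}\ln\max_z|g^{-t}(z)|.
\]

\subsection{Measures}
Measures are finite, positive and regular, and we view them in $C(Z)^*$ with the weak* topology. The dual transfer operators $R^n$ on $C(Z)^*$ are given by
\[
\int a\,d(R^n\mu)=\int\sum_{h^n(w)=z}a(w)\,d\mu(z).
\]
They are positive, bounded and weak* continuous, and $R^mR^n=R^{m+n}$. When $\lambda\in\R^k$ is fixed, we write
\[
S^n=e^{-\lambda\cdot n}R^n,\qquad S_i=S^{e_i},\qquad c_n=e^{-\lambda\cdot n}N_n,\qquad f_F=\sum_{n\in\N^{F^c}}c_n.
\]
Thus $\|S^n\mu\|=\int c_n\,d\mu$ for every measure $\mu$. The function $f_F:Z\to[1,\infty]$ is a supremum of continuous functions, so both $f_F$ and $\mu\mapsto\int f_F\,d\mu$ are lower semicontinuous.

\subsection{The $C^*$-algebras}\label{algebras}
The product system $X$ is that of \cite[Proposition~3.2]{AaHR}. Its fibres are $X_n=C(Z)$, with $\langle x,y\rangle(z)=\sum_{h^n(w)=z}\overline{x(w)}y(w)$ and $(xy)(z)=x(z)y(h^m(z))$ for $x\in X_m$. We write $\psi$ for the universal representation in $\NT(X)$, and $p_n=\psi^{(n)}(1)$. The Fock representation is faithful, and carries $p_n$ to the projection onto $\bigoplus_{l\geq n}X_l$. The algebra $\OO(X)$ is the quotient of $\NT(X)$ by the ideal generated by the $1-p_n$ \cite[\S2]{AaHR}. For $r\in\R^k$, the dynamics on either algebra is $\alpha_t=\gamma_{e^{itr}}$, where $\gamma$ is the gauge action.

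When $Z$ is metrisable, $\OO(X)$ is the $C^*$-algebra of the amenable groupoid of triples $(z,m-n,w)$ with $h^m(z)=h^n(w)$. Minimality is then necessary for $\OO(X)$ to be simple, and minimality together with freeness is sufficient (see \cite[Theorem~5.20]{CLSV} and \cite{RSWY}).

\subsection{$*$-commuting maps}\label{star}
Commuting maps $f,g$ \emph{$*$-commute} if whenever $f(x)=g(y)$, there is a unique $z$ with $g(z)=x$ and $f(z)=y$. Equivalently, $g$ maps each $f^{-1}(y)$ bijectively onto $f^{-1}(g(y))$. If the $h_i$ $*$-commute in pairs, then $h^m$ and $h^n$ $*$-commute whenever $m\wedge n=0$ \cite[\S2.7]{AaHR}. We assume this only where we say so.

\section{KMS states and the subinvariance relation}\label{sec3}

In this section we fix $r\in\R^k$ and $\beta>0$, and take $\lambda=\beta r$. For $J\subseteq I$ put $\Delta_J=\prod_{i\in J}(1-S_i)$. A measure $\mu$ is \emph{subinvariant} if $\Delta_J\mu\geq0$ for every $J$. Each KMS$_\beta$ state $\phi$ of $\NT(X)$ restricts to a probability measure $\mu$ on $Z$, and by the calculation in \cite[Proposition~4.1]{AaHR},
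\begin{equation}\label{pn}
\phi(\psi_0(a)p_n)=\int a\,d(S^n\mu)\quad\text{for }a\in C(Z).
\end{equation}
We quote the following from \cite[\S\S1.2, 2, 3 and 9]{ALN}.

\begin{prop}\label{ALN}
The restriction $\mu$ of a KMS$_\beta$ state $\phi$ of $\NT(X)$ is subinvariant, and $\phi$ factors through $\OO(X)$ if and only if $S_i\mu=\mu$ for all $i$. Every subinvariant probability measure $\mu$ is the restriction of exactly one gauge-invariant KMS$_\beta$ state, namely the state with
\begin{equation}\label{formula}
\phi\big(\psi_m(x)\psi_n(y)^*\big)=\delta_{m,n}e^{-\beta r\cdot m}\int\langle y,x\rangle\,d\mu.
\end{equation}
\end{prop}

For $F\subseteq I$, let $\EE_F$ be the cone of measures $\varepsilon$ such that $S_i\varepsilon=\varepsilon$ for $i\in F$ and $\int f_F\,d\varepsilon<\infty$. The next result is the Wold decomposition of \cite{Kak} (see also \cite{Ch2,ALN}). We include a proof in our notation.

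\begin{prop}\label{wold}
The formula $\mu=\sum_{F\subseteq I}\sum_{n\in\N^{F^c}}S^n\varepsilon_F$ gives an affine bijection of $\prod_F\EE_F$ onto the subinvariant measures. We have
\begin{equation}\label{recover}
\|\mu\|=\sum_F\int f_F\,d\varepsilon_F\quad\text{and}\quad\varepsilon_F=\lim_{t\to\infty}S^{te_F}\Delta_{F^c}\mu.
\end{equation}
\end{prop}

\begin{proof}
For $\varepsilon\in\EE_F$, the series $\mu=\sum_{n\in\N^{F^c}}S^n\varepsilon$ converges absolutely, and $\|\mu\|=\int f_F\,d\varepsilon$. The measure $\Delta_J\mu$ is $0$ if $J$ meets $F$, and is $\sum_{n\in\N^{F^c\setminus J}}S^n\varepsilon$ otherwise. So $\mu$ is subinvariant. Also $S^{te_G}\Delta_{G^c}\mu$ is $0$ if $F\not\subseteq G$, is $\varepsilon$ if $F=G$, and is a tail of a convergent series if $F\subsetneq G$. This gives \eqref{recover} and injectivity.

Now let $\mu$ be subinvariant. For $i\in F$ we have $S_i\Delta_{F^c}\mu\leq\Delta_{F^c}\mu$, so $S^{te_F}\Delta_{F^c}\mu$ decreases in $t$ to a norm limit $\varepsilon_F$. Since $\varepsilon_F=S^{e_F}\varepsilon_F\leq S_i\varepsilon_F\leq\varepsilon_F$, this limit is fixed by $S_i$ for $i\in F$. Multiplying the identities $1=S_i^t+\sum_{s<t}S_i^s(1-S_i)$ gives
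\[
\mu=\sum_F\ \sum_{n\in\N^{F^c},\ \max_in_i<t}S^nS^{te_F}\Delta_{F^c}\mu.
\]
Multiplying only those with $i\in F^c$ shows that $\sum_{n\in\N^{F^c}}S^n\Delta_{F^c}\mu\leq\mu$. Hence $\varepsilon_F\in\EE_F$, and we may let $t\to\infty$ by dominated convergence.
\end{proof}

A KMS$_\beta$ state has \emph{type $F$} if $\varepsilon_G=0$ for all $G\neq F$, and we say that \emph{type $F$ occurs} if $\EE_F\neq\{0\}$. The states of type $I$ are those which factor through $\OO(X)$.

\begin{prop}\label{gauge}
\begin{itemize}
\item[(a)] Every KMS$_\beta$ state of type $\emptyset$ is gauge-invariant.
\item[(b)] Suppose that $Z$ is metrisable. Then the extreme KMS$_\beta$ states of $\NT(X)$ are parametrised by the triples $(F,\varepsilon,\chi)$, where $\varepsilon$ spans an extreme ray of $\EE_F$, $\int f_F\,d\varepsilon=1$, and $\chi$ is a character of the group
\[
\Per(\varepsilon)=\big\{m-n:m,n\in\N^F,\ \varepsilon(\{z:h^m(z)=h^n(z)\})>0\big\}.
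\]
\end{itemize}
\end{prop}

\begin{proof}
For (a), take $b=\psi_m(x)\psi_n(y)^*$ with $m_i\neq n_i$, and put $q_t=p_{te_i}-p_{(t+1)e_i}$. The Fock representation shows that $q_tbq_t=0$. Since $\alpha$ fixes $q_t$, the KMS condition gives $\phi(q_tb)=0$. So for every $t$ we have $|\phi(b)|=|\phi(p_{te_i}b)|\leq\|b\|\,\|S_i^t\mu\|^{1/2}$, and this tends to $0$ for type $\emptyset$.

For (b), note that $X$ is the product system of the topological $k$-graph $Z\times\N^k$ in which $(z,n)$ has range $z$ and source $h^n(z)$. By \cite[Theorem~5.20]{CLSV}, $\NT(X)$ is the $C^*$-algebra of its path groupoid. The unit space is $Z\times(\N\cup\{\infty\})^k$, and the arrows are the triples $((z,d),m-n,(w,d'))$ with $m\leq d$, $n\leq d'$, $h^m(z)=h^n(w)$ and $d-m=d'-n$.

For such groupoids, \cite[Lemmas~3.1 and~4.1, Theorem~5.2]{Ch} say the following. Each extreme KMS$_\beta$ state agrees on the unit space with an extreme point of the set of gauge-invariant KMS$_\beta$ states. If $\tilde\mu$ is the measure on the unit space given by such an extreme point, then $\tilde\mu$-almost every isotropy group is one fixed subgroup $B$ of $\Z^k$. The extreme KMS$_\beta$ states over $\tilde\mu$ are then $g\mapsto\int\sum_{p\in B}\chi(p)g(\omega,p,\omega)\,d\tilde\mu(\omega)$, one for each character $\chi$ of $B$.

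By Propositions~\ref{ALN} and~\ref{wold}, these extreme points correspond to the pairs $(F,\varepsilon)$ in the statement. The element $\psi_0(a)p_n$ is the function $a(z)1_{\{d\geq n\}}$. So \eqref{pn} and \eqref{recover} show that $\tilde\mu$ restricts to $\varepsilon$ on the copy of $Z$ where $d=\infty$ on $F$ and $d=0$ off $F$. There the isotropy group at $z$ is $\{m-n:m,n\in\N^F,\ h^m(z)=h^n(z)\}$, and hence $B=\Per(\varepsilon)$.
\end{proof}

\section{A characterisation of the joint eigenvalues}\label{sec4}

A probability measure $\mu$ is an \emph{eigenmeasure with exponent $\lambda\in\R^k$} if $R^n\mu=e^{\lambda\cdot n}\mu$ for all $n$. We define $\Sigma$ to be the set of exponents, and write $\Sigma(g)\subseteq\R$ for the corresponding set for a single map $g$. For $z\in Z$, we define $K(z)$ to be the set of $\lambda\in\R^k$ such that
\begin{equation}\label{defK}
\sup_{m,n\in\N^k}e^{-\epsilon(|m|+|n|)}\,\frac{c_n(h^m(z))}{c_m(h^m(z))}<\infty\quad\text{for every }\epsilon>0.
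\end{equation}
The next theorem shows that $\Sigma=\bigcup_zK(z)$, as in the introduction.

\begin{thm}\label{criterion}
For $\lambda\in\R^k$, the following are equivalent.
\begin{itemize}
\item[(a)] $\lambda\in\Sigma$.
\item[(b)] There exists $z\in Z$ such that $\lambda\in K(z)$.
\item[(c)] For every $\epsilon>0$ there are an integer $M>1/\epsilon$ and a point $y\in Z$ such that $c_n(y)\leq e^{\epsilon M}c_{M\one}(y)$ whenever $0\leq n\leq2M\one$.
\end{itemize}
If $\mu$ is an eigenmeasure with exponent $\lambda$, then $\lambda\in K(z)$ for $\mu$-almost all $z$.
\end{thm}

\begin{proof}
Suppose that $\mu$ is an eigenmeasure with exponent $\lambda$. For $b\in C(Z)$ we have
\[
\int b\circ h^m\,d\mu=\int b\circ h^m\,d(S^m\mu)=\int b\,c_m\,d\mu.
\]
Taking $b=c_n/c_m$ gives $\int(c_n/c_m)\circ h^m\,d\mu=\|S^n\mu\|=1$. Hence the function
\[
z\mapsto\sum_{m,n\in\N^k}(1+|m|+|n|)^{-2k-1}\,\frac{c_n(h^m(z))}{c_m(h^m(z))}
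\]
is integrable, and \eqref{defK} holds wherever it is finite. This proves the last assertion, and that (a) implies (b).

Suppose (b). Take $m=M\one$ and $y=h^m(z)$. For $n\leq2M\one$ we have $|m|+|n|\leq3kM$, so \eqref{defK} with $\epsilon/4k$ in place of $\epsilon$ gives (c) for all large $M$.

Suppose (c), and take $\epsilon$, $M$ and $y$ as there. For $0\leq t\leq M$ put
\[
Q_t=\{n:(M-t)\one\leq n\leq(M+t)\one\},\qquad\nu_t=\sum_{n\in Q_t}S^n\delta_y.
\]
Then $\|\nu_M\|\leq(2M+1)^ke^{\epsilon M}\|\nu_0\|$. So there exists $t<M$ such that $\|\nu_{t+1}\|\leq\theta\|\nu_t\|$, where $\theta=(2M+1)^{k/M}e^{\epsilon}$. Now
\[
S_i\nu_t-\nu_t=\sum_{n\in(Q_t+e_i)\setminus Q_t}S^n\delta_y-S_i\sum_{n\in(Q_t-e_i)\setminus Q_t}S^n\delta_y,
\]
and both index sets lie in $Q_{t+1}\setminus Q_t$. Therefore
\[
\|S_i\nu_t-\nu_t\|\leq(1+\|S_i\|)(\theta-1)\|\nu_t\|.
\]
As $\epsilon\to0$ we have $\theta\to1$, so every cluster point of the probability measures $\nu_t/\|\nu_t\|$ is fixed by each $S_i$. This gives (a).
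\end{proof}

We also need some general facts about $\Sigma$. Part (c) below is contained in \cite{PWY}, but follows quickly from the theorem.

\begin{prop}\label{basic}
\begin{itemize}
\item[(a)] Every nonzero weak* closed convex cone of measures which is invariant under all the $R^n$ contains an eigenmeasure.
\item[(b)] $\Sigma$ is a nonempty compact subset of $[0,\infty)^k$, and $\Sigma(h^n)=\{n\cdot\kappa:\kappa\in\Sigma\}$ for $n\in\N^k$.
\item[(c)] For a single map $g$ we have $\min\Sigma(g)=\beta_\ell(g)$ and $\max\Sigma(g)=\beta_c(g)$.
\end{itemize}
\end{prop}

\begin{proof}
For (a), the map $\mu\mapsto R^{e_1}\mu/\|R^{e_1}\mu\|$ is continuous on the compact convex set of probability measures in the cone. By the Schauder--Tychonoff theorem it has a fixed point, with eigenvalue $e^{\kappa_1}$, say. The measures in the cone with $R^{e_1}\mu=e^{\kappa_1}\mu$ form another cone of the same kind, and we repeat with $e_2,\dots,e_k$.

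For (b), $\Sigma$ is nonempty by (a), and closed by weak* compactness. An eigenmeasure with exponent $\kappa$ satisfies $e^{\kappa\cdot n}=\int N_n\,d\mu$, so $0\leq\kappa_i\leq\ln\max N_{e_i}$. Clearly $n\cdot\kappa\in\Sigma(h^n)$. Conversely, for $s\in\Sigma(h^n)$ we apply (a) to the cone $\{\mu:R^n\mu=e^s\mu\}$.

For (c), we take $k=1$ and $h_1=g$. The same integral formula gives $\Sigma(g)\subseteq[\beta_\ell(g),\beta_c(g)]$. Write $\overline N_t=\max N_t$ and $\underline N_t=\min N_t$. There are numbers $\theta_M=o(M)$ which bound both $|\ln\overline N_t-t\beta_c(g)|$ and $|\ln\underline N_t-t\beta_\ell(g)|$ for $t\leq2M$. If $y$ maximises $N_{2M}$, then \eqref{submult} gives
\[
N_t(y)\leq\overline N_t\quad\text{and}\quad N_M(y)\geq\overline N_{2M}/\overline N_M.
\]
If $y$ minimises $N_{2M}$, it gives
\[
N_t(y)\leq\underline N_{2M}/\underline N_{2M-t}\quad\text{and}\quad N_M(y)\geq\underline N_M.
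\]
With $\lambda=\beta_c(g)$ in the first case and $\lambda=\beta_\ell(g)$ in the second, we get $c_t(y)\leq e^{3\theta_M}c_M(y)$ for $t\leq2M$. So Theorem~\ref{criterion} puts both numbers in $\Sigma(g)$.
\end{proof}

\section{KMS states at all inverse temperatures}\label{sec5}

For $r\in(0,\infty)^k$, recall that $\Crit(r)=\{\max_i\kappa_i/r_i:\kappa\in\Sigma\}$. By Proposition~\ref{basic}, this set is compact and its largest element is $\max_i\beta_c(h_i)/r_i$. So the next theorem contains \cite[Theorem~6.1]{AaHR}. The two critical values of \cite{Kak,ALN} are the ends of $\Crit(r)$.

\begin{thm}\label{main}
Let $h_1,\dots,h_k$ be commuting surjective local homeomorphisms of a compact Hausdorff space $Z$, and let $r\in(0,\infty)^k$ and $\beta>0$. Define $f_\beta:Z\to[1,\infty]$ by $f_\beta(z)=\sum_{n\in\N^k}e^{-\beta r\cdot n}|h^{-n}(z)|$.
\begin{itemize}
\item[(a)] $(\NT(X),\alpha)$ has a KMS$_\beta$ state if and only if $\beta\geq\min\Crit(r)$.
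\item[(b)] For each measure $\varepsilon$ with $\int f_\beta\,d\varepsilon=1$, there is a KMS$_\beta$ state $\phi_\varepsilon$ satisfying \eqref{formula} with $\mu=\sum_ne^{-\beta r\cdot n}R^n\varepsilon$. The map $\varepsilon\mapsto\phi_\varepsilon$ is affine and injective. It maps onto the simplex of KMS$_\beta$ states if and only if $\beta\notin\Crit(r)$, and it is then a homeomorphism.
\item[(c)] $(\OO(X),\alpha)$ has a KMS$_\beta$ state if and only if $\beta r\in K(z)$ for some $z\in Z$.
\end{itemize}
\end{thm}

We deduce this from a result which also accounts for the extra states at $\beta\in\Crit(r)$. Fix $F\subseteq I$. For $M\geq1$, let $B_M=\{n\in\N^F:n\leq M\one\}$, and let $\partial B_M$ consist of those $n\in B_M$ with $n_i\in\{0,M\}$ for some $i\in F$. For $y\in Z$ put
\[
\nu_{M,y}=\sum_{n\in B_M}S^n\delta_y,\qquad V_M(y)=\sum_{n\in B_M}c_n(y),\qquad V'_M(y)=\sum_{n\in\partial B_M}c_n(y).
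\]

\begin{thm}\label{types}
Let $r\in\R^k$, $\beta>0$, $\lambda=\beta r$ and $F\subseteq I$.
\begin{itemize}
\item[(a)] If type $F$ occurs, then there exists $\kappa\in\Sigma$ with $\kappa_i=\lambda_i$ for $i\in F$ and $\kappa_i\leq\lambda_i$ for $i\notin F$. If there is such a $\kappa$ for which all the inequalities are strict, then type $F$ occurs.
\item[(b)] Type $F$ occurs if and only if there is a constant $C$ such that, for every $M$, some $y\in Z$ satisfies
\begin{equation}\label{folner}
\sum_{n\in B_M+\N^{F^c}}c_n(y)+MV'_M(y)\leq CV_M(y).
\end{equation}
\item[(c)] Every probability measure on an extreme ray of $\EE_F$ is the limit of a net of measures $\nu_{M,y}/V_M(y)$ along which $V'_M(y)/V_M(y)\to0$.
\end{itemize}
\end{thm}

\begin{proof}
For (a), suppose that $0\neq\varepsilon\in\EE_F$. The cone of measures $\nu$ with $S_i\nu=\nu$ for $i\in F$ and $S_i\nu\leq\nu$ for $i\notin F$ contains $\sum_{n\in\N^{F^c}}S^n\varepsilon$. By Proposition~\ref{basic}(a) it contains an eigenmeasure, whose exponent is the required $\kappa$. If the inequalities are strict, then an eigenmeasure $\nu$ with exponent $\kappa$ satisfies $\int f_F\,d\nu=\prod_{i\notin F}(1-e^{\kappa_i-\lambda_i})^{-1}<\infty$, and so belongs to $\EE_F$.

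For (b), we note that $\|\nu_{M,y}\|=V_M(y)$, that the sum in \eqref{folner} is $\int f_F\,d\nu_{M,y}$, and that
\begin{equation}\label{almost}
\|S_i\nu_{M,y}-\nu_{M,y}\|\leq(1+\|S_i\|)V'_M(y)\quad\text{for }i\in F.
\end{equation}
Suppose that $y_M$ satisfies \eqref{folner} for each $M$, and let $\varepsilon$ be a cluster point of $\nu_{M,y_M}/V_M(y_M)$. By \eqref{almost}, $\varepsilon$ is fixed by $S_i$ for $i\in F$, and lower semicontinuity gives $\int f_F\,d\varepsilon\leq C$. So type $F$ occurs.

Conversely, let $\varepsilon\in\EE_F$ be a probability measure. Since $S^n\varepsilon=\varepsilon$ for $n\in\N^F$, we have
\begin{equation}\label{means}
\int\nu_{M,y}\,d\varepsilon(y)=|B_M|\varepsilon,\quad\int V_M\,d\varepsilon=|B_M|,\quad\int V'_M\,d\varepsilon=|\partial B_M|\leq\frac{2k|B_M|}{M}.
\end{equation}
With $C=\int f_F\,d\varepsilon+2k$, the integral of the left side of \eqref{folner} is at most the integral of the right side. So \eqref{folner} holds at some point.

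For (c), let $\mathcal P$ be the compact convex set of probability measures fixed by $S_i$ for all $i\in F$, and let $\varepsilon\in\mathcal P$ lie on an extreme ray of $\EE_F$. Any element of $\mathcal P$ dominated by a multiple of $\varepsilon$ belongs to $\EE_F$, so $\varepsilon$ is an extreme point of $\mathcal P$. Let $\mathbb P_M$ be the image of the probability measure $|B_M|^{-1}V_M\,d\varepsilon$ under the continuous map $y\mapsto\nu_{M,y}/V_M(y)$. By \eqref{means}, it has barycentre $\varepsilon$. By \eqref{almost} and \eqref{means}, for $a\in C(Z)$ and $i\in F$ we have
\[
\int\Big|\int a\,d(S_i\nu-\nu)\Big|\,d\mathbb P_M(\nu)\leq\frac{2k(1+\|S_i\|)\|a\|_\infty}{M}.
\]
So every cluster point of $(\mathbb P_M)$ is supported on $\mathcal P$ and has barycentre $\varepsilon$. An extreme point has only one representing measure \cite[Proposition~1.4]{Ph}, so $\mathbb P_M$ converges to the point mass at $\varepsilon$. By \eqref{means} again, the set where $V'_M>M^{-1/2}V_M$ has measure at most $2kM^{-1/2}$ for $|B_M|^{-1}V_M\,d\varepsilon$. Hence, for large $M$, any given neighbourhood of $\varepsilon$ contains some $\nu_{M,y}/V_M(y)$ with $V'_M(y)\leq M^{-1/2}V_M(y)$.
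\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\lambda=\beta r$. Theorem~\ref{types}(a) gives two facts. If type $F$ occurs, then some $\kappa\in\Sigma$ satisfies $\kappa\leq\lambda$ with equality on $F$. If $\kappa\in\Sigma$ and $\kappa\leq\lambda$, then type $\{i:\kappa_i=\lambda_i\}$ occurs. Hence some type occurs if and only if $\beta\geq\min\Crit(r)$, and some nonempty type occurs if and only if $\beta\in\Crit(r)$. The first of these statements gives (a), by Propositions~\ref{ALN} and~\ref{wold}.

Since $f_\beta=f_\emptyset$, those propositions and Proposition~\ref{gauge}(a) show that $\varepsilon\mapsto\phi_\varepsilon$ is an affine bijection onto the states of type $\emptyset$. So it is surjective exactly when $\beta\notin\Crit(r)$. In that case its inverse $\phi\mapsto\Delta_I\mu$ is a continuous bijection from a compact space, and hence a homeomorphism. This gives (b). Part (c) follows from Proposition~\ref{ALN} and Theorem~\ref{criterion}.
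\end{proof}

\section{$*$-commuting maps and the preferred dynamics}\label{sec6}

When the maps $*$-commute, the criterion of Theorem~\ref{types}(b) splits into one condition for each map. We write $K_i(z)\subseteq\R$ for the set defined by \eqref{defK} for the single map $h_i$.

\begin{prop}\label{product}
Suppose that the $h_i$ $*$-commute, and let $\lambda=\beta r$ and $F\subseteq I$. For $i\in I$ and $z\in Z$, consider the condition
\begin{equation}\label{cond}
\lambda_i\in K_i(z)\ \text{ if }i\in F;\qquad\sum_{t\geq0}e^{-\lambda_it}|h_i^{-t}(z)|<\infty\ \text{ if }i\notin F.
\end{equation}
\begin{itemize}
\item[(a)] Type $F$ occurs if and only if there is a point $z$ which satisfies \eqref{cond} for all $i$.
\item[(b)] If the family is transitive, then type $F$ occurs if and only if for each $i$ there is a point which satisfies \eqref{cond}. In particular, $\Sigma=\prod_i\Sigma(h_i)$.
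\end{itemize}
\end{prop}

\begin{proof}
For $m\wedge n=0$, the bijections in \S\ref{star} give $N_m\circ h^n=N_m$, and hence
\[
N_{m+n}(z)=\sum_{h^n(w)=z}N_m(w)=N_m(z)N_n(z).
\]
Thus for all $m,n\in\N^k$ we have
\begin{equation}\label{factor}
c_n(h^m(z))=\prod_ic_{n_ie_i}(h_i^{m_i}(z)).
\end{equation}

If $0\neq\varepsilon\in\EE_F$, then $\varepsilon$-almost every point satisfies \eqref{cond} for all $i$. For $i\in F$ this is Theorem~\ref{criterion} for $h_i$, and for $i\notin F$ it holds because $f_F$ is integrable. Conversely, suppose that $z$ satisfies \eqref{cond} for all $i$. Then $f_F(z)<\infty$ by \eqref{factor}, and if $F=\emptyset$ we have $\delta_z\in\EE_F$. Otherwise, put $Y=\{y:f_F(y)\leq f_F(z)\}$. This set is closed, and $h_j^{-1}(Y)=Y$ for $j\in F$ because $f_F\circ h_j=f_F$. By \eqref{factor}, the point $z$ satisfies \eqref{defK} for the family $(h_j|_Y)_{j\in F}$. So Theorem~\ref{criterion} gives a probability measure on $Y$ which is fixed by $S_j$ for $j\in F$. Since $f_F$ is bounded on $Y$, this measure belongs to $\EE_F$, and we have (a).

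For (b), define continuous maps $\pi_i:Z\to\N^{\N\times\N}$ by $\pi_i(z)=\big(N_{te_i}(h_i^s(z))\big)_{s,t}$. Then $\pi_i\circ h_j=\pi_i$ for $j\neq i$, and the $i$th condition in \eqref{cond} depends only on $\pi_i(z)$. So it suffices to show that $\pi=(\pi_1,\dots,\pi_k)$ maps $Z$ onto $\prod_i\pi_i(Z)$.

Fix $i$, and suppose that $h^m(x)=h^n(x')$. Put $m'=m-m_ie_i$ and $n'=n-n_ie_i$. Then $h^{m'}(h_i^{m_i}(x))=h_i^{n_i}(h^{n'}(x'))$. Since $h^{m'}$ and $h_i^{n_i}$ $*$-commute, there exists $z\in[x]$ with
\[
h_i^{n_i}(z)=h_i^{m_i}(x)\quad\text{and}\quad h^{m'}(z)=h^{n'}(x').
\]
Then $\pi_j(z)=\pi_j(x)$ for $j\neq i$, and $\pi_i(z)=\pi_i(x')$. Changing one coordinate at a time, we deduce that $\pi([x])=\prod_i\pi_i([x])$. Now we take $[x]$ dense and use that $\pi(Z)$ is closed. The last assertion of (b) is the case $F=I$.
\end{proof}

We can now answer the question raised after \cite[Corollary~6.3]{AaHR}.

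\begin{thm}\label{preferred}
Let $r=(\beta_c(h_1),\dots,\beta_c(h_k))$. Then $(\OO(X),\alpha)$ has a KMS$_1$ state if and only if
\begin{equation}\label{additive}
\beta_c(h_1\circ\dots\circ h_k)=\beta_c(h_1)+\dots+\beta_c(h_k).
\end{equation}
This holds whenever the family is $*$-commuting and transitive.
\end{thm}

\begin{proof}
By Proposition~\ref{ALN}, there is such a state if and only if $r\in\Sigma$. By Proposition~\ref{basic}, every $\kappa\in\Sigma$ satisfies $\kappa\leq r$, and $\beta_c(h^{\one})=\max\{\sum_i\kappa_i:\kappa\in\Sigma\}$. So $r\in\Sigma$ is equivalent to \eqref{additive}. For the last assertion, we have $r_i\in\Sigma(h_i)$ for each $i$, and Proposition~\ref{product}(b) applies.
\end{proof}

\begin{example}
Transitivity cannot be omitted. Let $Z=\T\sqcup\T$, and let $(h_1,h_2)$ be $(z^2,z^5)$ on the first circle and $(z^3,z^4)$ on the second. These maps $*$-commute, because the exponents in each pair are coprime. Here $\Sigma=\{(\ln2,\ln5),(\ln3,\ln4)\}$. The preferred dynamics has $r=(\ln3,\ln5)$, and for it $\OO(X)$ has no KMS states at all. For $r=(1,1)$ we have $\Crit(r)=\{\ln4,\ln5\}$. So Theorem~\ref{main}(b) parametrises a nonempty simplex for $\ln4<\beta<\ln5$, below the range of \cite{AaHR}.
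\end{example}

Corollary~\ref{wild} shows that $*$-commutation cannot be omitted either.

\section{Minimal families}\label{sec7}

The gap in $\Crit(r)$ in the last example cannot appear when the family is minimal.

\begin{thm}\label{minimal}
Suppose that the family is minimal and that $r\in(0,\infty)^k$.
\begin{itemize}
\item[(a)] $\Crit(r)$ is an interval, and $\Sigma(h^n)=[\beta_\ell(h^n),\beta_c(h^n)]$ for every $n\in\N^k$.
\item[(b)] If $k=1$ or the $h_i$ $*$-commute, then $\Sigma=\prod_i[\beta_\ell(h_i),\beta_c(h_i)]$. Hence
\[
\Crit(r)=\Big[\max_i\frac{\beta_\ell(h_i)}{r_i},\ \max_i\frac{\beta_c(h_i)}{r_i}\Big],
\]
and $(\OO(X),\alpha)$ has a KMS$_\beta$ state if and only if
\[
\max_i\frac{\beta_\ell(h_i)}{r_i}\leq\beta\leq\min_i\frac{\beta_c(h_i)}{r_i}.
\]
\end{itemize}
\end{thm}

The proof rests on a lemma which does not assume minimality.

\begin{lemma}\label{full}
If every point of $\Sigma$ is the exponent of an eigenmeasure with full support, then $\Crit(r)$ is an interval.
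\end{lemma}

\begin{proof}
Suppose that $\min\Crit(r)<\beta<\max\Crit(r)$, and put $\lambda=\beta r$. The first inequality gives $\kappa\in\Sigma$ with $\kappa_i<\lambda_i$ for all $i$. Then $f_\beta$ is integrable for a measure with full support, and so is finite on a dense set. The second inequality gives $\kappa'\in\Sigma$ with $\kappa'_i>\lambda_i$ for some $i$. Then $f_\beta$ has infinite integral for a probability measure, and so is unbounded. Thus each set $\{f_\beta>j\}$ is open and nonempty, and contains a point $z_j$ with $f_\beta(z_j)<\infty$.

The probability measures $\mu_j=f_\beta(z_j)^{-1}\sum_nS^n\delta_{z_j}$ are subinvariant, and $\|\Delta_I\mu_j\|=f_\beta(z_j)^{-1}\to0$. Any cluster point $\mu$ is therefore a subinvariant probability measure with $\Delta_I\mu=0$. The corresponding KMS$_\beta$ state is not of the form $\phi_\varepsilon$, so $\beta\in\Crit(r)$ by Theorem~\ref{main}(b).
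\end{proof}

\begin{proof}[Proof of Theorem~\ref{minimal}]
For every measure $\mu$, the definition of $R^n$ shows that $\supp R^n\mu=h^{-n}(\supp\mu)$. So the support of an eigenmeasure is a union of orbits, and by minimality is all of $Z$. Lemma~\ref{full} now shows that $\Crit(r)$ is an interval. By Proposition~\ref{basic}(b), the hypothesis of the lemma also holds for the single map $h^n$, for which $\Crit(1)=\Sigma(h^n)$. Proposition~\ref{basic}(c) identifies the ends of this interval, and we have (a). Part (b) follows from (a), Proposition~\ref{product}(b) and Theorem~\ref{main}(c).
\end{proof}

\section{Minimal families with prescribed inverse temperatures}\label{sec8}

We now show that part (b) of Theorem~\ref{minimal} depends on $*$-commutation.

\begin{thm}\label{realise}
Let $L\subset(0,\infty)^k$ be nonempty, compact and connected. Then there is a free minimal family of $k$ commuting surjective local homeomorphisms of a compact metrisable space for which $\Sigma=L$.
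\end{thm}

We first build a function on $\R^k$ whose slopes at large scales are exactly the points of $L$, and then arrange that the numbers of preimages follow this function. In this section $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{bump}
Let $W\subseteq\R^k$ be open and connected, and let $a,b\in W$. Then there is a smooth function $g$, supported in the open ball $B(0,1/2)$, such that $a+\nabla g$ takes values in $W$ and equals $b$ near $0$.
\end{lemma}

\begin{proof}
Write $a\to b$ if there is such a $g$. Suppose that $g$ works for $(a,b)$, with $a+\nabla g=b$ on $B(0,t)$ for some $t\leq1/2$, and that $g'$ works for $(b,c)$. Then $g(x)+tg'(x/t)$ works for $(a,c)$, so the relation is transitive. Fix a smooth $\xi$ supported in $B(0,1/2)$ and equal to $1$ near $0$. The gradient of $\xi(x)(b-a)\cdot x$ is bounded by a fixed multiple of $\|b-a\|$. So each point of $W$ has a neighbourhood in which $a\to b$ for all $a$ and $b$. The result follows because $W$ is connected.
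\end{proof}

Choose $\eta_0>0$ so small that the closed $\eta_0$-neighbourhood of $L$ lies in $(0,\infty)^k$. Put $\eta_j=2^{-j}\eta_0$, and let $W_j$ be the open $\eta_j$-neighbourhood of $L$, which is connected. Choose a sequence $(b_j)_{j\geq0}$ in $L$ such that every point of $L$ is the limit of a subsequence.

\begin{lemma}\label{function}
There are $C^1$ functions $u_j:\R^k\to\R$, positive integers $P_j$ and $M_j$, and constants $E_j\geq0$, such that $(E_j+1)/M_j\to0$ and, for all $j\geq0$:
\begin{itemize}
\item[(a)] $\nabla u_j$ takes values in $\overline{W_j}$;
\item[(b)] $|u_0-u_j|\leq E_j$;
\item[(c)] $\|\nabla u_j(q+x)-b_j\|\leq\eta_j$ for $q\in P_j\Z^k$ and $x\in[-M_j,M_j]^k$.
\end{itemize}
\end{lemma}

\begin{proof}
For each $j$, choose a finite set $A_j\subset W_{j+1}$ such that every point of $W_{j+1}$ is within $\eta_{j+2}$ of $A_j$. For $a\in A_j$, let $g_{j,a}$ be given by Lemma~\ref{bump} for $W_{j+1}$, $a$ and $b_j$. Choose $\rho_j\in(0,1/2)$ such that $a+\nabla g_{j,a}(x)=b_j$ for all $a\in A_j$ and $\|x\|\leq\rho_j$. Let $H_j$ bound the functions $|g_{j,a}|$ and the norms of their Hessians. We choose the $P_j$ recursively, putting $E_j=\sum_{l<j}H_lP_l$ and $M_j=\lfloor\rho_jP_j/\sqrt k\rfloor$, and taking $P_j$ so large that
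\[
M_j\geq(j+1)(E_j+1)\quad\text{and}\quad H_j/P_j\leq2^{-j}\eta_{l+2}/P_l\ \text{ for all }l<j.
\]
Then $\sum_{l>j}H_l/P_l\leq\eta_{j+2}/P_j$ for every $j$.

Fix $J$. By downward induction we define smooth functions $u^J_j$, for $j\leq J$, whose gradients lie in $W_j$. We start with $u^J_J(x)=b_0\cdot x$. Given $u^J_{j+1}$, we choose for each $q\in P_j\Z^k$ a point $a(q)\in A_j$ within $\eta_{j+2}$ of $\nabla u^J_{j+1}(q)$, and set
\[
u^J_j(x)=u^J_{j+1}(x)+\sum_{q\in P_j\Z^k}P_j\,g_{j,a(q)}\big((x-q)/P_j\big).
\]
The summands are supported in the disjoint balls $B(q,P_j/2)$. The Hessian of $u^J_{j+1}$ has norm at most $\sum_{l>j}H_l/P_l\leq\eta_{j+2}/P_j$. So on $B(q,P_j/2)$, the gradient of $u^J_{j+1}$ is within $2\eta_{j+2}=\eta_{j+1}$ of $a(q)$. On this ball, therefore, $\nabla u^J_j(x)$ is within $\eta_{j+1}$ of
\[
a(q)+\nabla g_{j,a(q)}\big((x-q)/P_j\big),
\]
which lies in $W_{j+1}$, and equals $b_j$ when $\|x-q\|\leq\rho_jP_j$. Off the balls the gradient is unchanged. Thus $\nabla u_j^J$ takes values in $W_j$, and $u^J_j$ satisfies (c) for $j<J$. We also have $|u^J_0-u^J_j|\leq E_j$.

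The gradients and Hessians of the $u^J_j$ are bounded independently of $J$. By the Arzel\`a--Ascoli theorem and a diagonal argument, there is a sequence $J\to\infty$ along which each $u^J_j-u^J_0(0)$ converges locally uniformly, together with its gradient. The limits $u_j$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realise}]
Define $v:\Z^k\to\Z$ by $v=\lfloor u_0/\ln2\rfloor$. For a function $y$ on $\Z^k$, put $(T^qy)(p)=y(p+q)-y(q)$. Lemma~\ref{function}(b) gives
\begin{equation}\label{close}
\big|(T^qv)(p)\ln2-\big(u_j(q+p)-u_j(q)\big)\big|\leq2E_j+1\quad\text{for all }p,q,j.
\end{equation}
The partial derivatives of $u_0$ lie in a compact subset of $(0,\infty)$, so the increments $v(p+e_i)-v(p)$ are nonnegative and bounded. Hence the pointwise closure $Y_0$ of $\{T^qv:q\in\Z^k\}$ is a compact metrisable $\Z^k$-space. Its elements are nondecreasing and vanish at $0$. Let $\Z^k$ act by translation on the $k$th power $\Omega$ of the group of $2$-adic integers, and let $Y$ be a minimal nonempty closed invariant subset of $Y_0\times\Omega$. The action $T$ on $Y$ is free. For $y\in Y$, we write $y(p)$ for the value at $p$ of its first coordinate.

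Let $\sigma$ be the shift on $\{0,1\}^\N$. On $Z=Y\times\{0,1\}^\N$, define
\[
h^n(y,x)=\big(T^{-n}y,\ \sigma^{-y(-n)}(x)\big)\quad\text{for }n\in\N^k.
\]
The exponent $-y(-n)$ is nonnegative and locally constant, so $h^n$ is a surjective local homeomorphism. The identity $y(-n)+(T^{-n}y)(-m)=y(-m-n)$ gives $h^m\circ h^n=h^{m+n}$. The family is free because $T$ is. The preimages of $(y,x)$ under $h^n$ are the points $(T^ny,x')$ with $\sigma^{y(n)}(x')=x$. Thus $N_n(y,x)=2^{y(n)}$, and for $z=(y,x)$ we get
\begin{equation}\label{ratio}
\frac{c_n(h^m(z))}{c_m(h^m(z))}=\exp\big(y(n-m)\ln2-\lambda\cdot(n-m)\big).
\end{equation}

To see that the family is minimal, fix $z=(y,x)$ and $p\in\Z^k$, and take $m=t\one$ with $t$ large. The set $h^{-(m+p)}(h^m(z))$ consists of points $(T^py,x')$ in which the first $y(p)-y(-m)$ coordinates of $x'$ are arbitrary. By \eqref{close} with $j=0$, this number tends to infinity with $t$. So the closure of $[z]$ contains $\{T^py\}\times\{0,1\}^\N$ for every $p$, and hence is $Z$.

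Next we show that $\Sigma\subseteq L$. Suppose that $\lambda\notin L$, and choose $j$ such that $\theta=\dist(\lambda,\overline{W_j})>0$. For $q\in\Z^k$, the function
\[
x\mapsto u_j(q+x)-\lambda\cdot x-\theta\|x\|/2
\]
has no local maximum, because it increases in the direction of $\nabla u_j(q+x)-\lambda$. So its maximum over $\|x\|\leq\rho$ is attained on the boundary, at a point where $u_j(q+x)-u_j(q)-\lambda\cdot x\geq\theta\rho/2$. We round $x$ to a point of $\Z^k$ and use \eqref{close}. This gives a constant $C$, independent of $q$ and $\rho$, such that $y=T^qv$ satisfies
\[
\max\big\{y(p)\ln2-\lambda\cdot p:p\in\Z^k,\ \|p\|\leq\rho+k\big\}\geq\theta\rho/2-C.
\]
This inequality passes to limits, so it holds for all $y\in Y$ and all $\rho$. Take $n$ and $m$ to be the positive and negative parts of a maximising $p$. Then \eqref{ratio} shows that \eqref{defK} fails at every point of $Z$ when $\epsilon<\theta/(2\sqrt k)$. Thus $\lambda\notin\Sigma$ by Theorem~\ref{criterion}.

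Finally, suppose that $\lambda\in L$, and put
\[
\epsilon_j=\sqrt k\big(\eta_j+\|b_j-\lambda\|\big)+(2E_j+1)/M_j.
\]
Along a subsequence we have $\epsilon_j\to0$ and $M_j\to\infty$. By \eqref{close} and Lemma~\ref{function}(c), every $y=T^qv$ with $q\in P_j\Z^k$ satisfies
\begin{equation}\label{flat}
y(p)\ln2-\lambda\cdot p\leq\epsilon_jM_j\quad\text{for }p\in\Z^k\cap[-M_j,M_j]^k.
\end{equation}
Each element of $Y_0$ is a limit of functions $T^qv$ with $q$ in a single coset of $P_j\Z^k$, and so has a translate which satisfies \eqref{flat}. Hence some $y\in Y$ satisfies \eqref{flat}. Take any $x$, and put $m=M_j\one$ and $w=h^m(y,x)$. Then \eqref{ratio} gives $c_n(w)\leq e^{\epsilon_jM_j}c_m(w)$ for $0\leq n\leq2m$. So condition (c) of Theorem~\ref{criterion} holds, and $\lambda\in\Sigma$.
\end{proof}

\begin{cor}\label{wild}
\begin{itemize}
\item[(a)] A subset of $(0,\infty)^k$ is the set $\Sigma$ of a minimal $*$-commuting family if and only if it is a product of nonempty compact intervals.
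\item[(b)] Let $k\geq2$ and $r\in(0,\infty)^k$, and let $\Gamma\subset(0,\infty)$ be compact. Then there is a family for which $\OO(X)$ is simple and has a KMS$_\beta$ state exactly when $\beta\in\Gamma$.
\item[(c)] There is a pair of commuting maps for which $\OO(X)$ is simple and has no KMS$_1$ state for the preferred dynamics.
\end{itemize}
\end{cor}

\begin{proof}
In (a), necessity is Theorem~\ref{minimal}(b). For sufficiency, we realise each interval by one map using Theorem~\ref{realise}, and let $h_i$ act on the $i$th factor of the product of the $k$ spaces. This family is minimal and $*$-commuting, so Theorem~\ref{minimal}(b) applies.

For (b) and (c) we use Theorem~\ref{realise}, whose examples have simple Cuntz--Pimsner algebras by \S\ref{algebras}. In (b), if $\Gamma$ is empty we take for $L$ a point outside the ray $\R r$. Otherwise we take the curve
\[
L=\{\beta r+\dist(\beta,\Gamma)e_1:\min\Gamma\leq\beta\leq\max\Gamma\},
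\]
which meets the ray exactly in $\Gamma r$. In (c) we take the segment from $(1,2)$ to $(2,1)$. The preferred dynamics then has $r=(2,2)\notin L$.
\end{proof}

\begin{remark}
Theorem~\ref{minimal} and Corollary~\ref{wild} determine which subsets of $(0,\infty)$ are sets of inverse temperatures of $\OO(X)$ for minimal families, with or without $*$-commutation. For the full set $\Sigma\subset\R^k$ of a general minimal family our answer is partial. Connectedness is sufficient, and it is necessary that each $n\cdot\Sigma$ with $n\in\N^k$ be an interval. We have not determined which disconnected sets occur.
\end{remark}

\end{document}
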